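\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Rigidity of generalized circle packings of all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There are nine types of generalized hyperbolic circle packings. Guo and Luo proved that six of them are determined by their discrete curvature. A seventh is Thurston's, and the types $(1,1,0)$ and $(1,1,-1)$ were left open. We prove a rigidity theorem for all nine types and all weights: the curvature is injective on the packings whose base angles are at most $\pi/2$. This condition is automatic in the theorems of Thurston and Guo-Luo, and the constant $\pi/2$ is optimal. We also show that unconditional rigidity is false in both open cases. For type $(1,1,0)$ it fails for every triangulation and every weight, and the packings with a given small curvature correspond to the independent sets of vertices.
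\end{abstract}

\maketitle

\section{Introduction}

\subsection{Variational principle}
Since the work of Colin de Verdi\`ere \cite{cdv}, a standard way to prove that a circle packing is rigid has been to write its curvature as the gradient of a strictly convex function on a convex set. Guo and Luo \cite{gl} applied this method to packings built from generalized hyperbolic triangles, and it succeeded for all but two types. In this paper we treat those two types. Their energy is in general not convex. It is locally convex on a natural region, but the region is not convex. Our main point is that, on this region, the energy nevertheless lies above all of its tangent planes.

\subsection{Generalized circle packings}
We use the conventions of \cite{gl}. A vertex of a generalized hyperbolic triangle has type $1$, $0$ or $-1$ according as it is a point of $\mathbb{H}^2$, an ideal point with a horocycle, or the common perpendicular of two edges. Its generalized angle is respectively the usual angle, twice the length of the horocyclic arc, or the length of the perpendicular. Lengths are measured from the point, the horocycle (with sign) or the perpendicular. Put $I_1=(0,\pi]$, $I_0=I_{-1}=\R_{>0}$, $J_{\pm1}=\R_{>0}$ and $J_0=\R$.

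Let $(\Sigma,T)$ be a closed surface with a simplicial triangulation, with vertex set $V$ and edge set $E$. Fix $\varepsilon,\delta\in\{-1,0,1\}$ and a \emph{weight} $\Phi:E\to I_\delta$, and write $\phi_{ij}=\Phi(v_iv_j)$. Given radii $r:V\to J_{\varepsilon\delta}$, form for each edge the triangle $v_iv_jq$ of type $(\varepsilon,\varepsilon,\delta)$ with legs $r_i,r_j$ and generalized angle $\phi_{ij}$ at $q$. Let $l_{ij}$ be the length of its base. We call $r$ a \emph{packing of type $(\varepsilon,\varepsilon,\delta)$} if these triangles exist and, for each face of $T$, the three lengths are those of a triangle of type $(\varepsilon,\varepsilon,\varepsilon)$. The \emph{generalized discrete curvature} $K:V\to\R_{>0}$ is the sum of the generalized angles of the faces at each vertex.

\subsection{The work of Thurston and Guo-Luo and its generalization}
The following rigidity statements are known.

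\begin{theorem}[Thurston \cite{th}, Guo-Luo \cite{gl}]\label{thm:old}
The map $r\mapsto K$ is injective if $\varepsilon=\delta=1$ and $\Phi\geq\pi/2$. It is a smooth embedding if $\varepsilon\in\{0,-1\}$, for all $\delta$ and $\Phi$.
\end{theorem}

Call a packing \emph{non-obtuse} if $\partial l_{ij}/\partial r_i\geq0$ at both ends of every edge, and \emph{acute} if all these inequalities are strict. Let $\beta_{ij}$ be the \emph{base angle} of $v_iv_jq$ at $v_i$. Then $\partial l_{ij}/\partial r_i$ equals $\cos\beta_{ij}$, $1$ or $\cosh\beta_{ij}$ for $\varepsilon=1,0,-1$. So for $\varepsilon=1$ non-obtuse means $\beta_{ij}\leq\pi/2$, and every packing in Theorem \ref{thm:old} is acute. Our main result therefore contains Theorem \ref{thm:old}.

\begin{theorem}\label{thm:main}
For each of the nine types $(\varepsilon,\varepsilon,\delta)$, every $(\Sigma,T)$ and every $\Phi:E\to I_\delta$, the map $r\mapsto K$ is injective on the set of non-obtuse packings. It is a smooth embedding of the set of acute packings.
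\end{theorem}

The new cases are $(1,1,0)$, $(1,1,-1)$, and $(1,1,1)$ with arbitrary intersection angles. In each of them the bound on the base angles is optimal.

\begin{proposition}\label{prop:sharp}
For every $\delta$, every $(\Sigma,T)$ and every $\eta>0$, there are two distinct packings of type $(1,1,\delta)$ and weight $\Phi\equiv1$ that have the same curvature and whose base angles are less than $\pi/2+\eta$.
\end{proposition}

\subsection{The types $(1,1,0)$ and $(1,1,-1)$}
Guo and Luo \cite[\S1.4]{gl} left open whether their theorem holds for these two types. It does not. A subset of $V$ is \emph{independent} if no edge joins two of its elements. Let $N(T)\geq|V|+1$ be the number of independent sets, including the empty set.

\begin{theorem}\label{thm:fail}
Let $(\Sigma,T)$ be any closed triangulated surface.
\begin{enumerate}
\item[(a)] For every $\Phi:E\to\R_{>0}$ there is $\eta>0$ so that each $K\in(0,\eta)^V$ is the curvature of exactly $N(T)$ packings of type $(1,1,0)$. Exactly one of them is non-obtuse.
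\item[(b)] Suppose there is a vertex $v_0$ so that $\phi_{jk}<\phi_{0j}+\phi_{0k}$ for every face $v_0v_jv_k$. Then $r\mapsto K$ is not injective on the packings of type $(1,1,-1)$.
\end{enumerate}
In both cases $K$ does not even determine the edge lengths.
\end{theorem}

Some hypothesis is needed in (b), by the following consequence of Theorem \ref{thm:main}.

\begin{corollary}\label{cor:rigid}
Let $\mu_i$ be the least weight of an edge at $v_i$. Suppose every vertex $v_i$ lies in a face $v_iv_jv_k$ with
$$\sinh^2(\phi_{jk}/2)\tanh^2\mu_i\geq\cosh\phi_{ij}\cosh\phi_{ik}.$$
Then $r\mapsto K$ is a smooth embedding of the non-empty set of all packings of type $(1,1,-1)$.
\end{corollary}

An example is the tetrahedron with weight $3$ on two opposite edges and weight $1$ on the others. We do not decide unconditional rigidity of type $(1,1,-1)$ for the weights covered by neither statement. Nor do we describe the set of curvatures of the non-obtuse packings. We show in \S\ref{sec:image} that, in contrast to Thurston's case, it need not be convex.

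\subsection{Related work}
For type $(1,1,1)$, Zhou \cite{z} and Xu \cite{x} proved rigidity for all radii provided that $\cos\phi_{jk}\leq\cos\phi_{ij}\cos\phi_{ik}$ at every corner of every face. Theorem \ref{thm:main} restricts the radii instead and allows every weight. Ba, Hu and Sun \cite{bhs} obtained rigidity of packings by circles, horocycles and hypercycles by prescribing a different quantity, the total geodesic curvature. See also the introduction of \cite{hhlq}.

If $\Phi$ satisfies the triangle inequalities, formula (\ref{eq:length}) below identifies a packing of type $(1,1,0)$ with a gluing of Minkowski pyramids over Euclidean triangles with sides $\Phi$. Extending work of Fillastre \cite{f}, Brunswic \cite{br} proved existence and uniqueness of a \emph{convex} gluing, with variable triangulation, when $K\leq2\pi$ and $K$ is less than the cone angles of $\Phi$. Theorem \ref{thm:main} assumes neither convexity, nor a bound on $K$, nor triangle inequalities for $\Phi$.

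Our energy is that of \cite{gl}. The form of its Hessian in \S2 follows Glickenstein and Thomas \cite{gt}, and its extension over degenerate triangles uses the method of Bobenko, Pinkall and Springborn \cite{bps} and Luo \cite{l}. The main new argument is in \S3.

\section{The derivative cosine law and the energy}

By Theorem \ref{thm:old} we may assume from now on that $\varepsilon=1$.

\subsection{One edge}
Let $\tau(r)=\frac12(e^r-\delta e^{-r})$. We replace $r_i$ by the decreasing function
$$y_i=\int_{r_i}^\infty\frac{dt}{\tau(t)}\in Y,$$
where $Y=(0,\infty)$ for $\delta=1,0$ and $Y=(0,\pi/2)$ for $\delta=-1$. Put $s_i=1/\tau(r_i)$ and $\omega_i=\omega(y_i)=\tau'(r_i)$. For $\delta=1,0,-1$ respectively,
$$s_i=\sinh y_i,\ y_i,\ \sin y_i,\qquad \omega_i=\coth y_i,\ 1/y_i,\ \cot y_i.$$
Thus $\omega$ is positive and decreasing, and $d\log s_i=\omega_i\,dy_i$. Write $C_{ij}=\cosh l_{ij}$. The cosine law for $v_iv_jq$ (\cite[Lemma 3.1]{gl}) becomes
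\begin{equation}\label{eq:length}
s_is_jC_{ij}=\begin{cases}
\cosh y_i\cosh y_j-\cos\phi_{ij},&\delta=1,\\
\frac12(\phi_{ij}^2+y_i^2+y_j^2),&\delta=0,\\
\cosh\phi_{ij}-\cos y_i\cos y_j,&\delta=-1.
\end{cases}
\end{equation}
The sine law says that
\begin{equation}\label{eq:sine}
s_j\sinh l_{ij}\sin\beta_{ij}\quad\text{depends only on }\phi_{ij}.
\end{equation}
Define
\begin{equation}\label{eq:a}
a_{ij}=-\frac{\partial l_{ij}}{\partial y_i}=\frac{\cos\beta_{ij}}{s_i}
=\frac{\omega_iC_{ij}-\omega_j}{\sinh l_{ij}}.
\end{equation}
It follows that
\begin{equation}\label{eq:asum}
a_{ij}+a_{ji}>0,\qquad C_{ij}a_{ij}+a_{ji}=\omega_i\sinh l_{ij}.
\end{equation}
By (\ref{eq:length}), $a_{ij}$ is a smooth positive function times
\begin{equation}\label{eq:linear}
\cosh y_j-\cos\phi_{ij}\cosh y_i,\qquad \phi_{ij}^2+y_j^2-y_i^2,\qquad
\cosh\phi_{ij}\cos y_i-\cos y_j
\end{equation}
in the three cases.

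\begin{lemma}\label{lem:edge}
Either $a_{ij}>0$ on $Y^2$, or there is a smooth $f_{ij}:Y\to Y$ so that $a_{ij}$ has the sign of $f_{ij}(y_j)-y_i$. On the curve $y_i=f_{ij}(y_j)$ we have
$$y_i>y_j,\qquad f_{ij}'(y_j)=1/C_{ij}\in(0,1),\qquad \partial a_{ij}/\partial y_i<0.$$
\end{lemma}

\begin{proof}
The first alternative occurs when $\delta=1$ and $\phi_{ij}\geq\pi/2$. Otherwise set (\ref{eq:linear}) equal to zero and solve for $y_i$. Implicit differentiation gives $f_{ij}'=\omega_i/\omega_j$, which is $1/C_{ij}$ by (\ref{eq:a}). The other claims are read off from (\ref{eq:linear}).
\end{proof}

\subsection{One triangle}
Fix a face $v_1v_2v_3$ and its weights. The indices $i,j,k$ are always distinct. Let
$$B=\{y\in Y^3\mid a_{ij}\geq0\text{ for all }i,j\}.$$
By (\ref{eq:linear}), $B$ is defined by linear inequalities in the coordinates $\cosh y_i$, $y_i^2$ or $\cos y_i$. It is in general not convex in $y$.

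Call $y\in Y^3$ \emph{nondegenerate} if the $l_{ij}$ satisfy the strict triangle inequalities. Then let $\theta=(\theta_1,\theta_2,\theta_3)$ be the angles of the triangle and let $H=(\partial\theta_i/\partial y_j)$. The derivative cosine law (\cite[Lemma 3.5]{gl}) states that, for certain positive functions $\kappa_i$,
\begin{align}
-\kappa_i\,dl_{jk}&=d\theta_i+C_{ij}\,d\theta_j+C_{ik}\,d\theta_k,\label{eq:dl}\\
\kappa_i\,d\theta_i&=dl_{jk}-\cos\theta_j\,dl_{ij}-\cos\theta_k\,dl_{ik}.\label{eq:dtheta}
\end{align}
In particular
\begin{equation}\label{eq:kernel}
H\xi=0\iff a_{ij}\xi_i+a_{ji}\xi_j=0\text{ for all three edges}.
\end{equation}

Realize the triangle by points $P_1,P_2,P_3$ on the hyperboloid $\langle P,P\rangle=-1$ in $\R^{2,1}$. Let $t_{ij}=(P_j-C_{ij}P_i)/\sinh l_{ij}$ be the unit tangent at $P_i$ toward $P_j$, and let $\nu_{ij}$ be the inward unit normal of the side $P_iP_j$. Define $n\in\R^{2,1}$ by $\langle n,P_i\rangle=-\omega_i$. Then $a_{ij}=\langle n,t_{ij}\rangle$. Put
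$$c_{ij}=c_{ji}=\langle n,\nu_{ij}\rangle/\sinh l_{ij}.$$
Since $t_{ik}=\cos\theta_i\,t_{ij}+\sin\theta_i\,\nu_{ij}$, we have
\begin{equation}\label{eq:c}
c_{ij}\sinh l_{ij}\sin\theta_i=a_{ik}-a_{ij}\cos\theta_i.
\end{equation}

\begin{lemma}\label{lem:hessian}
The matrix $H$ is symmetric, and
\begin{equation}\label{eq:H}
(H\xi)_i=\sum_{j\neq i}c_{ij}(C_{ij}\xi_i-\xi_j).
\end{equation}
It is positive semi-definite if $y\in B$, and positive definite if all $a_{ij}>0$.
\end{lemma}

\begin{proof}
Move $P_i$ with velocity $\xi_i$ times the projection of $n$ to the tangent plane at $P_i$. Then $l_{ij}$ changes at the rate $-a_{ij}\xi_i-a_{ji}\xi_j$, so this motion realizes $dy=\xi$. The inward normal velocity of the side $P_iP_j$ at distance $t$ from $P_i$ is the Jacobi field
$$c_{ij}\bigl(\xi_i\sinh(l_{ij}-t)+\xi_j\sinh t\bigr).$$
Its derivative at $t=0$ is the rate at which this side turns inward at $P_i$. This proves (\ref{eq:H}) and the symmetry.

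Now keep the triangle fixed and let $n$ vary, defining $a_{ij}$, $c_{ij}$ and $H$ by the same formulas. The motion above shows that (\ref{eq:kernel}) still holds. The determinant of the linear system in (\ref{eq:kernel}) is $\pm(a_{12}a_{23}a_{31}+a_{21}a_{32}a_{13})$. So $H$ is nonsingular on the open convex cone $\{n\mid\text{all }a_{ij}>0\}$. This cone contains the incenter. There all $c_{ij}>0$, and
$$\xi\cdot H\xi=\sum_{i<j}c_{ij}\bigl(C_{ij}(\xi_i^2+\xi_j^2)-2\xi_i\xi_j\bigr)$$
is positive definite. Hence $H$ is positive definite on the cone and semi-definite on its closure.
\end{proof}

\subsection{Degenerate triangles}
The sets $Z_i=\{y\in Y^3\mid l_{jk}\geq l_{ij}+l_{ik}\}$ are closed and disjoint. Extend $\theta$ continuously to $Y^3$ by $\theta=\pi e_i$ on $Z_i$, where $e_1,e_2,e_3$ is the standard basis.

\begin{lemma}\label{lem:degenerate}
If $Z_i\neq\emptyset$, then $\phi_{jk}\geq\phi_{ij}+\phi_{ik}$. There is a $C^1$ function $W$ on $Y^3$ with $\nabla W=\theta$. Its Bregman divergence
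$$D(y',y)=W(y')-W(y)-\theta(y)\cdot(y'-y)$$
is non-negative whenever $y'\in B$ and $y$ is degenerate.
\end{lemma}

\begin{proof}
Suppose $Z_1\neq\emptyset$ and put $\psi=\phi_{12}+\phi_{13}$. By (\ref{eq:length}), $l_{ij}$ is strictly increasing in $\phi_{ij}$. Place the triangles $v_1v_2q$ and $v_1v_3q$ on opposite sides of their common leg.

If $\delta=1$, then $\psi<\pi$. Otherwise decrease $\phi_{12},\phi_{13}$, if necessary, to positive values with sum $\pi$. Then $v_2,q,v_3$ lie on a geodesic that misses $v_1$. Hence $l_{12}+l_{13}>r_2+r_3\geq l_{23}$ for all radii, a contradiction.

So for every $\delta$ the segment $v_2v_3$ crosses the geodesic of the common leg, at a point with radius $r^*(r_2,r_3)\in J_\delta$ depending smoothly on $r_2,r_3$. As a function of $r_1$, the sum of distances $l_{12}+l_{13}$ is strictly convex. Its minimum is attained at $r^*$ and equals the base length for the radii $r_2,r_3$ and the weight $\psi$. Therefore $\psi\leq\phi_{23}$. It follows that $Z_1$ contains the whole graph $\Gamma$ of $r^*$ and meets each line parallel to $e_1$ in an interval. Moreover $\partial Z_1$ is a smooth surface: it is $\Gamma$ if $\psi=\phi_{23}$, and a regular level set of $l_{12}+l_{13}-l_{23}$ otherwise.

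The continuous form $\sum\theta_i\,dy_i$ is smooth and closed away from the surfaces $\partial Z_i$, by Lemma \ref{lem:hessian}. Stokes' theorem on the two sides of these surfaces shows that it is closed in the weak sense on $Y^3$. So it has a $C^1$ primitive $W$.

Any two points of $Z_1$ are joined by a piecewise smooth path in $Z_1$. Hence $W-\pi y_1$ has a constant value $m$ on $Z_1$. If $y'\in B$, then $a_{12}+a_{13}\geq0$ at $y'$, so $r_1'\geq r^*(r_2',r_3')$. Thus $\Gamma$ is reached from $y'$ by increasing the first coordinate. Along the way $W-\pi y_1$ does not increase, since $\theta_1\leq\pi$. For $y\in Z_1$ this gives $D(y',y)=W(y')-\pi y_1'-m\geq0$.
\end{proof}

\section{A proof of Theorem \ref{thm:main}}

\subsection{Reduction to a minimum problem}
The theorem follows from an inequality for a single triangle.

\begin{proposition}\label{prop:mono}
If $y,y'\in B$ are distinct and nondegenerate, then $D(y',y)>0$. Consequently
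$$(\theta(y')-\theta(y))\cdot(y'-y)=D(y',y)+D(y,y')>0.$$
\end{proposition}

Indeed, for two distinct non-obtuse packings, summation over the faces gives
$$\sum_{v_i\in V}(K_i'-K_i)(y_i'-y_i)>0,$$
so $K\neq K'$. On the open set of acute packings, $\partial K/\partial y$ is positive definite by Lemma \ref{lem:hessian}. There the map is an injective local diffeomorphism. This proves Theorem \ref{thm:main}.

The segment from $y$ to $y'$ may leave $B$, so we cannot simply integrate $H$ along it. We minimize $D$ in both of its arguments instead.

\begin{lemma}\label{lem:min}
Let $Q\subset Y^3$ be a product of compact intervals. Suppose the pair $y,y'$ minimizes $D(y',y)$ on $(B\cap Q)^2$. If $y$ is nondegenerate, then $y=y'$.
\end{lemma}

By Lemmas \ref{lem:degenerate} and \ref{lem:min}, the minimum of $D$ on any non-empty set $(B\cap Q)^2$ is zero. A pair with $D=0$ is therefore a minimizer, and Lemma \ref{lem:min} applies to it. This proves Proposition \ref{prop:mono}. The rest of the section proves Lemma \ref{lem:min}.

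\subsection{The first order conditions}
Suppose that $y$ is nondegenerate and $\Delta=y'-y\neq0$. Primed quantities are evaluated at $y'$ and unprimed ones at $y$. Call an ordered pair $(i,j)$ \emph{tight} at a point if $a_{ij}=0$ there. If $(i,j)$ is tight at $y$, then $\Delta_i\leq f_{ij}(y_j+\Delta_j)-f_{ij}(y_j)$. By Lemma \ref{lem:edge},
\begin{equation}\label{eq:signs}
\Delta_i>0\ \Rightarrow\ \Delta_j>\Delta_i,\qquad\qquad \Delta_j<0\ \Rightarrow\ \Delta_i<0.
\end{equation}

Call $\xi\in\R^3$ \emph{conforming} if each $\xi_i$ is a non-negative multiple of $\Delta_i$. Then $\xi$ does not point out of $Q$ at $y$, and $-\xi$ does not point out of $Q$ at $y'$. Since $B\cap Q$ is a polytope in suitable coordinates, any vector that satisfies the linearized active constraints is tangent to a path in $B\cap Q$. The gradients of $D$ in $y$ and in $y'$ are $-H\Delta$ and $\theta'-\theta$. Minimality gives the following for conforming $\xi$.
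\begin{enumerate}
\item[(A)] If $C_{ij}\xi_i\leq\xi_j$ for all pairs tight at $y$, then $\xi\cdot H\Delta\leq0$.
\item[(B)] If $C'_{ij}\xi_i\geq\xi_j$ for all pairs tight at $y'$, then $\xi\cdot(\theta'-\theta)\leq0$.
\end{enumerate}

\subsection{Varying $y$}
In this subsection tight means tight at $y$, unless stated otherwise.

\medskip
\emph{Step 1. Some tight pair satisfies $C_{ij}\Delta_i>\Delta_j$.}

If not, (A) applies to $\xi=\Delta$. Since $H$ is semi-definite, $H\Delta=0$, so $a_{ij}\Delta_i+a_{ji}\Delta_j=0$ on every edge. By (\ref{eq:asum}), no two components of $\Delta$ are both positive or both negative. So one of them vanishes. Whenever $\Delta_j=0\neq\Delta_i$, we get $a_{ij}=0$, and then $\Delta_i<0$ by (\ref{eq:signs}). Hence, after relabelling,
$$\Delta=\Delta_1e_1,\qquad \Delta_1<0,\qquad a_{12}=a_{13}=0.$$
Now $n=\omega_1P_1$. Thus $a_{23}=\omega_1\sinh l_{12}\cos\theta_2$, which gives $\cos\theta_2\geq0$. Likewise $\cos\theta_3\geq0$, and the two cosines are not both zero. By (\ref{eq:dtheta}), at every nondegenerate point,
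$$\kappa_1H_{11}=a_{12}\cos\theta_2+a_{13}\cos\theta_3.$$
The path $y+t\Delta$, $0\leq t\leq1$, lies in $B\cap Q$, as only one coordinate changes. Along it $a_{12}$ and $a_{13}$ have positive derivatives at $t=0$, by Lemma \ref{lem:edge}. So $H_{11}>0$ for small $t>0$, and for these $t$
$$\frac d{dt}D(y',y+t\Delta)=-(1-t)\Delta_1^2H_{11}<0.$$
This contradicts minimality.

\medskip
\emph{Step 2. The components of $\Delta$ are neither all negative nor all positive.}

For a point $P=\sum\lambda_iP_i$ of the triangle, where $\lambda_i\geq0$, define $\xi^P_i=-\langle P,P_i\rangle>0$. By the definition of $t_{ij}$ and by (\ref{eq:dl}),
\begin{equation}\label{eq:test}
\begin{split}
C_{ij}\xi^P_i-\xi^P_j&=\sinh l_{ij}\,\langle P,t_{ij}\rangle,\\
\xi^P\cdot H\Delta&=\sum_i\lambda_i\kappa_i(a_{jk}\Delta_j+a_{kj}\Delta_k).
\end{split}
\end{equation}
If all $\Delta_i<0$, let $P$ be the incenter. Then all $\langle P,t_{ij}\rangle>0$, and $\xi=-\xi^P$ contradicts (A).

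Suppose all $\Delta_i>0$. Draw an arrow $i\to j$ for each tight pair. There is at least one arrow by Step 1. There is no directed cycle, since $y_i>y_j$ along an arrow.

Assume first that two arrows $i\to j$ and $k\to j$ have the same head. Then $c_{ij},c_{kj}\geq0$ by (\ref{eq:c}). They are not both zero, for otherwise $n$ is a multiple of $P_j$ and $a_{ji}=0=a_{ij}$. By (\ref{eq:signs}), $\Delta_j>\Delta_i,\Delta_k$. So $(H\Delta)_j>0$ by (\ref{eq:H}), and $\xi=e_j$ contradicts (A).

Otherwise either all arrows start at one vertex $i$, or they form a path $i\to j\to k$. Take $\xi=\xi^{P_i}$, so that $(\xi_i,\xi_j,\xi_k)=(1,C_{ij},C_{ik})$. For arrows starting at $i$, the hypothesis of (A) holds with equality. For the second arrow of a path it holds because
$$C_{jk}C_{ij}\,\omega_i=\omega_k\leq C_{ik}\,\omega_i,$$
where we used $a_{ij}=a_{jk}=0\leq a_{ik}$. Now (\ref{eq:test}) contradicts (A).

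\medskip
\emph{Step 3. After relabelling,}
\begin{equation}\label{eq:last}
a_{12}=0,\qquad\theta_1>\pi/2,\qquad\Delta_2<\Delta_1<0\leq\Delta_3.
\end{equation}

By Step 1 we may assume $a_{12}=0$ and $C_{12}\Delta_1>\Delta_2$. By (\ref{eq:signs}), either $0<\Delta_1<\Delta_2$ or $\Delta_2<\Delta_1<0$. By Step 2, $\Delta_3$ is zero or has the opposite sign. If a tight pair $(i,j)$ involves the index $3$, then $\Delta_i\Delta_j\leq0$, and (\ref{eq:signs}) forces $\Delta_i\leq0\leq\Delta_j$. In the same way $\Delta_j\leq0\leq\Delta_i$ for such a pair tight at $y'$. Thus \emph{the pairs involving $3$ impose no condition on a conforming vector in} (A) \emph{or} (B).

Apply (A) to $\xi=(\Delta_2/C_{12},\Delta_2,\Delta_3)$. By (\ref{eq:H}),
$$0\geq\xi\cdot H\Delta=\xi\cdot H\xi+(\Delta_1-\xi_1)\,c_{13}\,(C_{13}\xi_1-\Delta_3).$$
Here $\xi\cdot H\xi>0$ by (\ref{eq:kernel}), since $a_{12}\xi_1+a_{21}\xi_2=a_{21}\Delta_2\neq0$. Also $\Delta_1-\xi_1>0$, and $C_{13}\xi_1-\Delta_3$ has the sign of $\Delta_2$. Hence $c_{13}\Delta_2<0$. From (\ref{eq:c}) we have $c_{12}\geq0$ and
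\begin{gather*}
c_{13}\sinh l_{13}\sin\theta_1=-a_{13}\cos\theta_1,\\
(c_{13}\sinh l_{13}+c_{23}\sinh l_{23})\sin\theta_3=(a_{31}+a_{32})(1-\cos\theta_3)\geq0.
\end{gather*}
If $\Delta_2>0$, then $c_{13}<0$ and so $c_{23}>0$. In this case
$$(H\Delta)_2=c_{12}(C_{12}\Delta_2-\Delta_1)+c_{23}(C_{23}\Delta_2-\Delta_3)>0,$$
and $\xi=e_2$ contradicts (A). Therefore $\Delta_2<0$ and $c_{13}>0$, which gives $\cos\theta_1<0$. This proves (\ref{eq:last}).

\subsection{Varying $y'$}
We exclude (\ref{eq:last}) by means of (B). Since $y_1>y_2$ and $\Delta_1>\Delta_2$, we have $y_1'>y_2'$. So $(2,1)$ is not tight at $y'$. Applying (B) to $-e_2$, to $-(1,C_{12}',0)$ and, when $\Delta_3>0$, to $e_3$, we obtain
\begin{equation}\label{eq:primal}
\theta_2'\geq\theta_2,\qquad
\theta_1'+C_{12}'(\theta_2'-\theta_2)\geq\theta_1,\qquad
\theta_3'\leq\theta_3\ \text{ if }\Delta_3>0.
\end{equation}

We claim that $\theta_1'>\pi/2$. If $(1,2)$ is not tight at $y'$, then (B) for $-e_1$ gives $\theta_1'\geq\theta_1$. Suppose it is tight. At any point of $Y^3$, the first angle exceeds $\pi/2$ exactly when $C_{12}C_{13}-C_{23}<0$. On the surface $a_{12}=0$ we have $C_{12}=\omega_2/\omega_1$. There (\ref{eq:length}) and (\ref{eq:linear}) show that $s_1s_2s_3\,\omega_1(C_{12}C_{13}-C_{23})$ equals
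$$\begin{cases}
\cosh y_1\,(\cos\phi_{23}-\cos\phi_{12}\cos\phi_{13}),&\delta=1,\\
\frac12(\phi_{12}^2+\phi_{13}^2-\phi_{23}^2),&\delta=0,\\
\cos y_1\,(\cosh\phi_{12}\cosh\phi_{13}-\cosh\phi_{23}),&\delta=-1.
\end{cases}$$
Its sign is the same at $y$ and at $y'$, and the claim follows. Since also $\theta_2'>0$, the point $y'$ is nondegenerate. The angles $\theta_2,\theta_3,\theta_2',\theta_3'$ are all acute.

\medskip
\emph{Case 1. $\theta_3'\leq\theta_3$.} Then $\sin\theta_2'/\sin\theta_3'\geq\sin\theta_2/\sin\theta_3$. By the sine law,
\begin{equation}\label{eq:ratio}
\frac{\sinh l_{13}'}{\sinh l_{13}}\geq\frac{\sinh l_{12}'}{\sinh l_{12}}.
\end{equation}
Since $\sin\beta_{12}=1\geq\sin\beta_{12}'$, (\ref{eq:sine}) gives
$$\log\frac{\sinh l_{12}'}{\sinh l_{12}}\geq\log\frac{s_2}{s_2'}=\int_{y_2'}^{y_2}\omega(t)\,dt.$$
By Lemma \ref{lem:edge}, $a_{13}$ and $a_{31}$ are non-negative on the whole rectangle $[y_1',y_1]\times[y_3,y_3']$. On it $l_{13}$ is non-increasing in $y_3$, and by (\ref{eq:asum})
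$$-\frac{\partial}{\partial y_1}\log\sinh l_{13}=a_{13}\coth l_{13}\leq\omega_1.$$
Therefore
$$\log\frac{\sinh l_{13}'}{\sinh l_{13}}\leq\int_{y_1'}^{y_1}\omega(t)\,dt<\int_{y_2'}^{y_2}\omega(t)\,dt.$$
The last inequality holds because $\omega$ is positive and decreasing, $y_2<y_1$ and $|\Delta_2|>|\Delta_1|$. This contradicts (\ref{eq:ratio}).

\medskip
\emph{Case 2. $\theta_3'>\theta_3$.} Then $\Delta_3=0$ by (\ref{eq:primal}). Since $y_2'<y_2$ and $a_{23}\geq0$ in between, $l_{23}'\geq l_{23}$.

In the triangle with angles $\theta'$, slide the first vertex along its side toward the third vertex. The length $l_{23}$ and the third angle stay fixed, while the second angle decreases toward $0$. By (\ref{eq:dl}), $d\theta_1=-C_{12}\,d\theta_2$ during this motion. So the first angle increases and remains obtuse, and therefore $l_{12}$ increases. Stop when the second angle equals $\theta_2$. By (\ref{eq:primal}), the first angle is then
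$$\theta_1''\geq\theta_1'+C_{12}'(\theta_2'-\theta_2)\geq\theta_1.$$
We have found a triangle with angles $(\theta_1'',\theta_2,\theta_3')$ in which the side opposite the first vertex has length $l_{23}'$. By (\ref{eq:dl}), every side is a strictly decreasing function of every angle. As $\theta_1\leq\theta_1''$ and $\theta_3<\theta_3'$, we get $l_{23}>l_{23}'$, a contradiction.

This completes the proof of Lemma \ref{lem:min}, and hence of Theorem \ref{thm:main}. \qed

\section{A proof of Theorem \ref{thm:fail}}

We extend the curvature map smoothly to points at infinity of the space of radii and apply the inverse function theorem there.

Given positive numbers $z_i$, put $g_{ij}=z_iz_jC_{ij}$ and $g_{ii}=z_i^2$. A face is nondegenerate if and only if its $3\times3$ matrix $g$ has positive determinant. In that case the cosine law gives
\begin{equation}\label{eq:arg}
\theta_i=\arg\Bigl(g_{ij}g_{ik}-z_i^2g_{jk}+\sqrt{-1}\,z_i\sqrt{\det g}\Bigr).
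\end{equation}

\subsection{The type $(1,1,0)$}
Let $S\subset V$ be independent. Put $z_i=1/y_i$ for $v_i\in S$ and $z_i=y_i$ otherwise. By (\ref{eq:length}),
$$2g_{ij}=\begin{cases}
\phi_{ij}^2+z_i^2+z_j^2,&v_i,v_j\notin S,\\
1+z_i^2(\phi_{ij}^2+z_j^2),&v_i\in S,\ v_j\notin S.
\end{cases}$$
These functions are smooth and positive near $z=0$ in $\R^V$. At $z=0$ each face has $\det g=2g_{ij}g_{jk}g_{ki}>0$. By (\ref{eq:arg}),
$$K_i=z_iF_i(z),$$
with $F_i$ smooth and positive near $0$. So $K$ is a diffeomorphism of a small cube about $0$ onto a neighborhood of $0$, and it preserves the sign of each coordinate. Let $U_S$ be the set of packings corresponding to the positive part of this cube. If the cubes are small, the sets $U_S$ are disjoint. Every sufficiently small positive $K$ is attained exactly once in each $U_S$. By (\ref{eq:linear}), the packings in $U_\emptyset$ are acute, and those in $U_S$ have obtuse base angles at the vertices of $S$.

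It remains to show that a sequence of packings with $K\to0$ eventually lies in $\bigcup U_S$. It suffices to treat a subsequence along which each $y_i$ converges in $[0,\infty]$ and the order of the $y_i$ is fixed. In each face all angles tend to $0$, so all lengths tend to $\infty$. Thus
$$q_i:=\frac{C_{jk}}{C_{ij}C_{ik}}=1-\tanh l_{ij}\tanh l_{ik}\cos\theta_i\longrightarrow0.$$
Label the face so that $y_1\geq y_2\geq y_3$. By (\ref{eq:length}), up to factors bounded above and below in terms of $\Phi$,
$$q_2\asymp\frac{y_2^2}{1+y_2^2},\qquad q_1\asymp\frac{y_1^2(1+y_2^2)}{(1+y_1^2)^2}.$$
Hence $y_2,y_3\to0$, and $y_1$ tends to $0$ or $\infty$. So $S=\{v_i\mid y_i\to\infty\}$ is independent and the sequence eventually lies in $U_S$. This proves (a).

\subsection{The type $(1,1,-1)$}\label{sec:minus}
Put $z_i=\sin y_i$. Use $x=\cos y_0$ and $z=(z_j)_{j\neq0}$ as coordinates. By (\ref{eq:length}), the $g_{ij}$ are smooth near $\{|x|<1,\ z=0\}$. On this set, for $j,k\neq0$,
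$$g_{0j}=\cosh\phi_{0j}-x,\qquad g_{jk}=\cosh\phi_{jk}-1.$$
There a face missing $v_0$ has $\det g>0$ as before. A face $v_0v_jv_k$ has
$$\det g=g_{jk}\bigl(2g_{0j}g_{0k}-(1-x^2)g_{jk}\bigr).$$
If $\phi_{jk}$ is increased to $\phi_{0j}+\phi_{0k}$, the second factor strictly decreases and becomes
$$2\Bigl(x\cosh\frac{\phi_{0j}+\phi_{0k}}2-\cosh\frac{\phi_{0j}-\phi_{0k}}2\Bigr)^2\geq0.$$
So $\det g>0$ for these faces too. By (\ref{eq:arg}), $K$ extends smoothly, and $K_j=z_jF_j(x,z)$ with $F_j$ smooth and positive for $j\neq0$. At $z=0$ the angle at $v_0$ in the face $v_0v_jv_k$ satisfies
$$2\sin^2\frac{\theta_0}2=\frac{(1-x^2)(\cosh\phi_{jk}-1)}{(\cosh\phi_{0j}-x)(\cosh\phi_{0k}-x)}.$$
The right side has positive derivative at $x=0$ and tends to $0$ as $x\to1$. The same is then true of the positive function $h(x)=K_0(x,0)$.

A regular value $b$ of $h$ slightly larger than $h(0)$ is therefore attained at two points $x_-<x_+$ of $(0,1)$. At $(x_\pm,0)$ the Jacobian of $K$ is triangular, with nonzero diagonal entries $h'(x_\pm)$ and $F_j$. Hence $K$ maps disjoint neighborhoods of these two points diffeomorphically onto a neighborhood of $(b,0)$, preserving the sign of each $z_j$. Every positive vector near $(b,0)$ is thus the curvature of two packings. This proves (b).

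\subsection{The edge lengths}
In (a), compare $S=\emptyset$ with $S=\{v_0\}$ for any vertex $v_0$. In both (a) and (b) we then have a non-empty open set of packings $r$, each with a partner $r'\neq r$ of the same curvature, so that $y_j$ and $y_j'$ are small for $j\neq0$.

Suppose $r$ and $r'$ have the same edge lengths. On a face missing $v_0$, both are acute by (\ref{eq:linear}) and have the same angles. So they agree on it by Proposition \ref{prop:mono}. Every vertex other than $v_0$ lies in such a face. Hence $r$ and $r'$ differ only at $v_0$. For each neighbor $v_j$ of $v_0$, the equality $l_{0j}=l_{0j}'$ means that the perpendicular from $v_j$ to the leg $qv_0$ has its foot at the radius $(r_0+r_0')/2$. So $f_{0j}(y_j)$ is the same for all neighbors $v_j$. This holds only for a nowhere dense set of $r$, which finishes the proof. \qed

\section{Sharpness and consequences}

\subsection{A proof of Proposition \ref{prop:sharp}}
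For $\Phi\equiv1$ every radius function is a packing, by Lemma \ref{lem:degenerate}. Since $1<\pi/2$, the function $f=f_{ij}$ of Lemma \ref{lem:edge} exists for each $\delta$. Fix $t\in Y$ and a vertex $v_0$. Put $y_0=f(t)$ and $y_j=t$ for $j\neq0$. The base angles at $v_0$ equal $\pi/2$. All others are acute, because $f(u)>u$ for all $u$. Now replace $r_0$ by $r_0+\sigma$ or by $r_0-\sigma$. The two positions of $v_0$ on the leg are symmetric about the foot of the perpendicular from $v_j$. So the two packings have the same edge lengths and the same curvature. For small $\sigma>0$ their base angles are less than $\pi/2+\eta$. \qed

\subsection{A proof of Corollary \ref{cor:rigid}}
All sufficiently large radii give packings, as for the faces missing $v_0$ in \S\ref{sec:minus}. In any packing, $C_{jk}<\cosh(l_{ij}+l_{ik})<2C_{ij}C_{ik}$. By (\ref{eq:length}),
$$(\cosh\phi_{jk}-1)\sin^2y_i<2\cosh\phi_{ij}\cosh\phi_{ik}.$$
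The hypothesis gives $\sin y_i<\tanh\mu_i$, that is, $\cosh\mu_i\cos y_i>1$, for every $i$. By (\ref{eq:linear}) every packing is acute, and Theorem \ref{thm:main} applies. \qed

\subsection{The image of $K$}\label{sec:image}

\begin{proposition}
For the tetrahedron with $\Phi\equiv1$, the set $X$ of curvatures of non-obtuse packings of type $(1,1,0)$ is not convex.
\end{proposition}

\begin{proof}
The non-obtuse packings are given by $|y_i^2-y_j^2|\leq1$. Take $z=y$ in (\ref{eq:arg}). In each face
$$4\det g=1+\sum_iy_i^2+\frac12\sum_{i<j}(y_i^2-y_j^2)^2.$$
So the angles extend continuously to $y\geq0$, and $\theta_i=0$ if and only if $y_i=0$. If $y\to\infty$ through non-obtuse packings, then $y_i-y_j\to0$ and all lengths are asymptotic to $1/y_1$, so all angles tend to $\pi/3$. Hence the slice $X_0=\overline X\cap\{K_3=K_4=0\}$ is the image of the square $\{(y_1,y_2,0,0)\mid0\leq y_1,y_2\leq1\}$.

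On this square $K_1$ is non-decreasing in $y_1$, by Lemma \ref{lem:hessian} and continuity. Evaluating (\ref{eq:arg}) at $y_1=1$ gives
$$K_1\leq\frac\pi3+2\arctan\sqrt{3+y_2^4},$$
with equality when $y_1=1$. The face $v_2v_3v_4$ gives $K_2\geq\arctan y_2$. So $K_1\leq\pi+MK_2^4$ on $X_0$ for some constant $M$. But $X_0$ contains $(\pi,0,0,0)$ and a point with $K_1=\pi/3+2\arctan2>\pi$. The segment between them violates this bound near its first endpoint. Thus $\overline X$ is not convex, and neither is $X$.
\end{proof}

\end{document}
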